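\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}_B^*}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
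\DeclareMathOperator{\im}{Im}

\title{Plasmonic resonances of nanoparticles for the full Maxwell equations:
expansions that are uniform in the loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand the electromagnetic field scattered by a Lipschitz particle of small size $\delta$ near a plasmonic resonance of any finite multiplicity. The resonance may be electric, magnetic, or both. The expansion holds to every order in $\delta$ and uniformly over passive materials, including lossless materials tuned exactly to resonance. We show that the resonance splits into lines whose widths are of order $\delta^{2m+1}$, with integers $m$ bounded by an electrostatic invariant, and that a double resonance can split linearly in $\delta$. On the essential spectrum of the Neumann--Poincar\'e operator, where there is no bounded solution operator, we bound the measure of the set of permittivities at which the quasi-static approximation fails. The bound is optimal in $\delta$ up to a logarithmic factor.
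\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35Q61, 35C20, 47A55, 78A45.}

\section{Introduction}

This paper describes the field scattered by a nanoparticle $D=\delta B$ at the center of a plasmonic resonance. In the quasi-static limit, the resonant permittivities are determined by the eigenvalues of the Neumann--Poincar\'e operator $\cK$. At positive size the resonances move, and radiation gives them a width. If the material absorbs little, this width alone limits the field. An error estimate that is valid at resonance therefore needs a lower bound on the power radiated by every combination of resonant modes.

Ammari, Ruiz, Yu and Zhang \cite[Theorem 3.1]{ARYZ}, continuing \cite{ADM}, gave a modal representation of the field for a simply connected $C^{1,\alpha}$ particle. They assume four conditions: the eigenvalues of $\cK$ are simple; $\sigma(\cK)\cap\sigma(-\cK)$ is finite; the relative permittivity $\eps$ and permeability $\mu$ are different; and neither equals $-1$. Their formula contains perturbed eigenvalues $\tau_\gamma(\delta)$ in its denominators, and it is made explicit when $|\tau_\gamma(\delta)|\gg\delta^3$ \cite[Corollary 3.1]{ARYZ}. Radiative widths are $O(\delta^3)$, so this excludes the center of a weakly absorbing resonance.

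For non-magnetic particles, Ammari and Millien \cite{AM} studied the size dependence through the volume integral equation, which we also use. Ammari, Millien and Vanel \cite{AMV} obtained in this way a modal approximation for smooth strictly convex particles. They perturb simple eigenvalues and prove the upper bound $O(\delta^3)$ for the widths. The second-order shift and the radiative corrections of individual modes were computed by formal expansions in \cite{MFZ,FMR}. Among recent works, \cite{CGL} symmetrizes the static Maxwell boundary operator, and \cite{MP} treats the scalar problem near a simple eigenvalue of $\cK$. Uniform Lorentzian laws for bright and dark branches of high-contrast elastic resonators are proved in \cite{Gao}, under a positivity hypothesis on a radiation coefficient. We know of no earlier lower bound on the radiative damping, and no error estimate uniform down to zero loss, that covers every plasmonic eigenvalue of a general shape.

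We have three objectives. Throughout, $B$ is Lipschitz and of arbitrary topology.
\begin{itemize}
\item[(i)] We remove the first three conditions of \cite{ARYZ} and the restriction on $\tau_\gamma(\delta)$. To each resonance we attach an integer $n$, its multipole depth. We prove the optimal bound $O(\delta^{-2n-1})$ for the solution operator and expand this operator to any order, uniformly over passive materials (Theorem \ref{thm-main}).
\item[(ii)] We determine the fine structure of a resonance of any multiplicity (Theorem \ref{thm-lines}). Each line has a polynomial shift and a width of order $\delta^{2m+1}$, with $1\le m\le n$. The corrections of order $\delta^{1/2}$ allowed for in \cite{ARYZ} do not occur.
\item[(iii)] We treat the essential spectrum, which the fourth condition excludes. The solution operator ceases to be bounded there, but for non-resonant $\mu$ the quasi-static approximation holds outside a small set of permittivities (Theorem \ref{thm-critical}).
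\end{itemize}

Section \ref{sec-prelim} collects properties of volume potentials. Section \ref{sec-main} proves the lower bound on radiation and the main theorem. Section \ref{sec-lines} deals with shifts, widths and the scattering cross-section. Section \ref{sec-examples} shows that the main estimate is attained by balls and that ellipsoids exhibit linear splitting. Section \ref{sec-critical} concerns the essential spectrum.

\section{Preliminaries}\label{sec-prelim}

We use the following notation.
\begin{itemize}
\item $B\subset\R^3$ is a bounded open Lipschitz set with outward normal $\nu$. Neither $B$ nor its complement has to be connected.
\item $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(B)$, and the inner product is linear in its first argument. Functions on $B$ are extended by zero, and $\|\cdot\|_{-1}$ is the norm of $H^{-1}(\R^3)$.
\item $\im A=(A-A^*)/2i$ for an operator $A$. Operator remainders are measured in operator norm.
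\item $a\asymp b$ means $ca\le b\le Ca$ with positive constants $c$ and $C$.
\end{itemize}
Let $\cN_k$ be convolution with $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. On $L^2(B)^3$ define
\[
\cT(k)=-(\nabla\nabla\cdot+k^2)\cN_k,\qquad \cC(k)=\nabla\times\cN_k ,
\]
and write $\cT_0=\cT(0)$, $\cC_0=\cC(0)$. The operator $\cT_0$ is the compression to $B$ of the orthogonal projection $\Pi$ of $L^2(\R^3)^3$ onto gradients. Hence it is self-adjoint and $0\le\cT_0\le Id$. The next lemma is known \cite{FP,CDS}.

\begin{lem}\label{lem-static}
The space $L^2(B)^3$ is the orthogonal sum of $\nabla H^1_0(B)$, the divergence-free fields with zero normal trace, and the space $W$ of gradients of harmonic $H^1(B)$ functions. The operator $\cT_0$ equals $Id$ on the first space and $0$ on the second, and
\[
\nu\cdot\cT_0e=(\tfrac12Id-\cK)[\nu\cdot e],\qquad e\in W.
\]
Here $\cK$ acts on $H^{-1/2}(\p B)$ and has kernel $(x-y)\cdot\nu(x)/(4\pi|x-y|^3)$.
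\end{lem}

The last identity is the jump formula for the single-layer potential, so it holds on Lipschitz boundaries. The normal trace identifies $W$ with a closed subspace of $H^{-1/2}(\p B)$ that contains the range of $\frac12Id-\cK$. Thus $\cT_0$ and $\frac12Id-\cK$ have the same spectrum in $(0,1)$, with the same multiplicities.

\begin{definition}
A number $\eps\in\mathbb C$ is \emph{passive} if $\im\eps\ge0$. It is \emph{regular} if $Id+(\eps-1)\cT_0$ is invertible. It is a \emph{plasmonic eigenvalue} if $1/(1-\eps)$ is an isolated eigenvalue of $\cT_0$ of finite multiplicity. If it is neither regular nor a plasmonic eigenvalue, it is \emph{critical}.
\end{definition}

At a plasmonic eigenvalue we have $1/(1-\eps)\in(0,1)$, and $(\eps+1)/(2(\eps-1))$ is an eigenvalue of $\cK$. If $B$ is $C^{1,\alpha}$, then $\cK$ is compact and the critical values are $0$ and $-1$.

\begin{lem}\label{lem-exp}
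The families $\cT(k)$ and $\cC(k)$ are entire, with $\cT(k)^*=\cT(-\bar k)$ and $\cC(k)^*=\cC(-\bar k)$. For $|k|\le1$,
\begin{equation}\label{smoothing}
|\ip{(\cT(k)-\cT_0)f}{g}|\le C|k|^2\|f\|_{-1}\|g\|_{-1},\qquad \|\cC(k)f\|\le C\|f\|_{-1}.
\end{equation}
In particular $\cT(k)-\cT_0$ and $\cC(k)$ are compact. Moreover $\cC(k)=\cC_0+O(k^2)$ and $\cT(k)=\cT_0+k^2\cT_2+k^3\cT_3+O(k^4)$, where
\begin{equation}\label{T23}
\ip{\cT_2f}{f}=-\|\nabla\times\cN_0f\|^2_{L^2(\R^3)},\qquad \cT_3f=-\frac{i}{6\pi}\int_Bf .
\end{equation}
\end{lem}

\begin{proof}
The adjoints are read off from the kernels. Write
\[
\Phi_k(x)=\Phi_0(x)+\frac{ik}{4\pi}+k^2\big(|x|a(k,x)+b(k,x)\big)
\]
with $a$ and $b$ entire. Differentiation removes the constant term. The kernels may be multiplied by a smooth cut-off equal to $1$ near $\overline B-\overline B$. Smooth compactly supported multiples of $|x|^{-1}$ and $|x|$ have Fourier transforms that are $O((1+|\xi|)^{-2})$ and $O((1+|\xi|)^{-4})$, respectively. This gives the analyticity, \eqref{smoothing}, and the absence of linear terms.

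The coefficient of $k^3$ in the kernel of $\cT(k)$ is $-\frac{i}{4\pi}Id+\frac{i}{24\pi}\nabla^2|x|^2=-\frac{i}{6\pi}Id$, where $\nabla^2$ is the Hessian. For $\kappa>0$, the operator $\kappa^{-2}(\cT(i\kappa)-\cT_0)$ is the compression of the Fourier multiplier $(Id-\xi\xi^T/|\xi|^2)/(|\xi|^2+\kappa^2)$. Monotone convergence as $\kappa\to0$ gives the formula for $\cT_2$.
\end{proof}

For $X=(P,M)\in L^2(B)^6$ and $\theta$ in the unit sphere $\Sp$, set $\pi_\theta=Id-\theta\theta^T$ and
\[
\cA(k)=\begin{pmatrix}\cT(k)&-ik\cC(k)\\ ik\cC(k)&\cT(k)\end{pmatrix},\qquad
F_kX(\theta)=\int_Be^{-ik\theta\cdot y}\big(\pi_\theta P(y)-\theta\times M(y)\big)\,dy .
\]
The following identity is a form of the optical theorem.

\begin{lem}\label{lem-optical}
For real $k$ we have $\displaystyle\im\ip{\cA(k)X}{X}=-\frac{k^3}{16\pi^2}\|F_kX\|^2_{L^2(\Sp)}$.
\end{lem}

\begin{proof}
The operator $\im\cA(k)$ is obtained from $\cA(k)$ by replacing $\Phi_k$ with
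\[
\frac{\sin k|x|}{4\pi|x|}=\frac{k}{16\pi^2}\int_{\Sp}e^{ik\theta\cdot x}\,d\theta .
\]
On $e^{ik\theta\cdot x}(a,b)$, the matrix of differential operators in $\cA(k)$ acts as
$-k^2\left(\begin{smallmatrix}\pi_\theta&-\theta\times\\ \theta\times&\pi_\theta\end{smallmatrix}\right)$.
The quadratic form of this matrix is $-k^2|\pi_\theta a-\theta\times b|^2$.
\end{proof}

\section{Volume potential formulation for the scattering problem}\label{sec-main}

The particle $D=\delta B$ has parameters $\eps_c,\mu_c$ and lies in a medium with parameters $\eps_m,\mu_m>0$. At frequency $\omega>0$, put
\[
k_m=\omega\sqrt{\eps_m\mu_m},\quad k=\delta k_m,\quad \eps=\frac{\eps_c}{\eps_m},\quad\mu=\frac{\mu_c}{\mu_m},\quad s=\frac1{1-\eps},\quad t=\frac1{1-\mu}.
\]
We treat $k$, $\eps$ and $\mu$ as independent variables. Any passive dispersion law may be substituted into estimates that are uniform in these variables.

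Denote the rescaled fields $\sqrt{\eps_m}E(\delta x)$ and $\sqrt{\mu_m}H(\delta x)$ again by $E$ and $H$. Maxwell's equations, with their transmission conditions, become
\[
\nabla\times E=ik(H+M),\qquad\nabla\times H=-ik(E+P)\qquad\text{in }\R^3,
\]
where $P=(\eps-1)1_BE$ and $M=(\mu-1)1_BH$. Given an incident field $(E^i,H^i)$, the difference $(E-E^i,H-H^i)$ must satisfy the Silver--M\"uller condition. By uniqueness of outgoing solutions in free space, this means that
\begin{equation}\label{field}
\begin{aligned}
E-E^i&=(\nabla\nabla\cdot+k^2)\cN_kP+ik\nabla\times\cN_kM,\\
H-H^i&=(\nabla\nabla\cdot+k^2)\cN_kM-ik\nabla\times\cN_kP.
\end{aligned}
\end{equation}
The scattering problem in $H_{\rm loc}(\mathrm{curl})$ is therefore equivalent to
\begin{equation}\label{LS}
X=\Lambda\big(f-\cA(k)X\big),\qquad X=(P,M),\quad f=(E^i,H^i)|_B,\quad\Lambda=\diag(\eps-1,\mu-1).
\end{equation}
We study the solution operator $\cR=(Id+\Lambda\cA(k))^{-1}\Lambda$, which maps $f$ to $X$. By \eqref{field}, an approximation of $X$ in $L^2(B)$ gives one of $(E,H)$ in $L^2_{\rm loc}(\R^3)$ with the same order of error. The far field is
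\begin{equation}\label{far}
(E-E^i)(r\theta)=\frac{k^2e^{ikr}}{4\pi r}F_kX(\theta)+O(r^{-2}).
\end{equation}

\subsection{A lower bound on the radiated power}

\begin{definition}
Let $\eps_0$ be a plasmonic eigenvalue and $s_0=1/(1-\eps_0)$. Its \emph{multipole depth} is the least $n\ge1$ with the following property: if $e\in\ker(\cT_0-s_0)$ and $\int_Be\cdot\nabla h=0$ for all harmonic polynomials $h$ of degree at most $n$, then $e=0$.
\end{definition}

Thus $n=1$ exactly when every nonzero mode has a nonzero dipole moment.

\begin{lem}\label{lem-depth}
Every plasmonic eigenvalue has finite multipole depth.
\end{lem}

\begin{proof}
The eigenspace is finite-dimensional, so it suffices to show that an eigenfunction $e$ whose moments all vanish is zero. Let $u=-s_0^{-1}\nabla\cdot\cN_0e\in H^1_{\rm loc}(\R^3)$. Then $\nabla u=e$ in $B$, and
\begin{equation}\label{transm}
\nabla\cdot\big((1_B-s_0)\nabla u\big)=0\quad\text{in }\R^3 .
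\end{equation}
Expanding $\Phi_0(x-y)$ in harmonic polynomials of $y$ shows that $u(x)=0$ for large $|x|$.

Let $G$ be the largest open set on which $\nabla u=0$, and let $x_0\in\overline G$. If $x_0\notin\p B$, then $u$ is harmonic near $x_0$, so $x_0\in G$. If $x_0\in\p B$, take a cylinder around $x_0$ which $\p B$ cuts into two connected open pieces. One piece meets $G$, so $\nabla u=0$ on that piece. Since $s_0\ne0,1$, equation \eqref{transm} now says that $u$ is harmonic in the whole cylinder, and again $x_0\in G$. Hence $G=\R^3$ and $e=0$.
\end{proof}

\begin{lem}\label{lem-moments}
Let $h$ be a homogeneous harmonic polynomial of degree $l\ge1$. For $0<k\le1$ and $X=(P,M)\in L^2(B)^6$,
\[
\Big|\int_BP\cdot\nabla h\Big|+\Big|\int_BM\cdot\nabla h\Big|\le C_h\big(k^{1-l}\|F_kX\|_{L^2(\Sp)}+k\|X\|\big).
\]
\end{lem}

\begin{proof}
Let $g$ be the surface gradient of $h|_{\Sp}$, and put $Z=(l+1)h\theta-g$. On $\Sp$ we have $\nabla h=lh\theta+g$ and $Z=-\nabla(|x|^{-2l-1}h)$. The components of $\nabla h$, $\theta\times g$ and $Z$ are therefore spherical harmonics of degrees $l-1$, $l$ and $l+1$, and
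\[
g=\frac{(l+1)\nabla h-lZ}{2l+1}.
\]
For a homogeneous harmonic polynomial $Y$ of degree $j$, the Funk--Hecke formula gives
\[
\int_{\Sp}e^{-ik\theta\cdot y}Y(\theta)\,d\theta=\frac{4\pi(-ik)^j}{(2j+1)!!}Y(y)+O(k^{j+2}),
\]
uniformly for $y\in B$. Since $g$ is tangential, $(\pi_\theta P-\theta\times M)\cdot g=P\cdot g+M\cdot(\theta\times g)$. Hence
\[
\int_{\Sp}F_kX\cdot g\,d\theta=\frac{4\pi(l+1)(-ik)^{l-1}}{(2l+1)!!}\int_BP\cdot\nabla h+O(k^l\|X\|).
\]
This is the estimate for $P$. The estimate for $M$ follows from $\theta\times F_k(P,M)=F_k(M,-P)$.
\end{proof}

Fix passive, non-critical values $\eps_0$ and $\mu_0$, with corresponding parameters $s_0$ and $t_0$. Let $Q_e$ be the orthogonal projection onto $\ker(\cT_0-s_0)$ if $\eps_0$ is a plasmonic eigenvalue, and let $Q_e=0$ if $\eps_0$ is regular. Define $Q_m$ from $\mu_0$ in the same way. Put $Q=\diag(Q_e,Q_m)$ and let $\cE$ be its range. If $Q\ne0$, let $n$ be the largest depth of the plasmonic eigenvalues among $\eps_0,\mu_0$.

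\begin{prop}\label{prop-rad}
Let $Q\ne0$ and $C_1>0$. There is $c>0$ such that, for all small $k>0$,
\[
v\in\cE,\quad\|X-v\|\le C_1k\|v\|\qquad\Longrightarrow\qquad\|F_kX\|_{L^2(\Sp)}\ge ck^{n-1}\|v\| .
\]
\end{prop}

\begin{proof}
The moments of degree at most $n$ of the two components define a norm on $\cE$. Lemma \ref{lem-moments} therefore gives
\[
\|v\|\le C\big(k^{1-n}\|F_kX\|_{L^2(\Sp)}+k\|X\|+\|X-v\|\big).
\]
For small $k$, the last two terms can be absorbed into the left-hand side.
\end{proof}

The perturbation $X-v$ may be much larger than $k^{n-1}\|v\|$. It cannot cancel the radiation of $v$, because in each multipole channel it carries the same power of $k$ as $v$ does.

\subsection{The field at the plasmonic resonances}

Write $\cA_0=\cA(0)$ and $\cV=\cA(k)-\cA_0=O(k)$. For $(\eps,\mu)$ near $(\eps_0,\mu_0)$, the operator $Id+\Lambda\cA_0$ has a uniformly bounded inverse on $\cE^\perp$. Let $\cS$ be equal to $(Id+\Lambda\cA_0)^{-1}\Lambda$ on $\cE^\perp$ and to $0$ on $\cE$. On the finite-dimensional space $\cE$ define
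\begin{equation}\label{Theta}
\Theta=\Theta_0+Q\cV(Id+\cS\cV)^{-1}Q,\qquad\Theta_0=(s_0-s)Q_e\oplus(t_0-t)Q_m .
\end{equation}
A summand is omitted if its projection is zero. Let $\eta$ be the minimum of $\im s$ and $\im t$ over the summands that are present. Then $\eta\ge0$ for passive materials.

Let $\Theta_N$ be the Taylor polynomial of degree $N$ of $\Theta$ in $k$, at fixed $\eps$ and $\mu$. By the Neumann series, its coefficients are finite sums of products of $Q$, the static operator $\cS$, and the Taylor coefficients of $\cA$. We can now state the main result.

\begin{thm}\label{thm-main}
Let $B$ be a bounded Lipschitz set and let $\eps_0,\mu_0$ be passive and non-critical. There are $\rho,k_0,c,C>0$ such that, for all $0<k\le k_0$ and all passive $\eps,\mu$ with $|\eps-\eps_0|+|\mu-\mu_0|\le\rho$, the scattering problem has a unique solution. It is given by \eqref{field} with $X=\cR f$, where
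\begin{equation}\label{exact}
\cR=(Id+\cS\cV)^{-1}\Big(\cS+\Theta^{-1}Q(Id+\cV\cS)^{-1}\Big).
\end{equation}
If $Q=0$, the second term is absent and $\cR=\cS+O(k)$. If $Q\neq0$, the following hold.
\begin{enumerate}
\item[(i)] We have $-\im\Theta\ge\eta+ck^{2n+1}$ and
\begin{equation}\label{bound}
\|\cR\|\asymp\|\Theta^{-1}\|\le\frac1{\eta+ck^{2n+1}} .
\end{equation}
\item[(ii)] The matrix $\Theta_{2n+1}$ is invertible, and
\[
\|\cR-\Theta_{2n+1}^{-1}Q\|\le C\big(k\|\cR\|+1\big).
\]
\item[(iii)] For $N\ge2n+1$, define $\cR_N$ by replacing $\Theta$, $(Id+\cS\cV)^{-1}$ and $(Id+\cV\cS)^{-1}$ in \eqref{exact} with their Taylor polynomials of degree $N$. There are $k_N,C_N>0$, independent of $\eps$ and $\mu$, such that for $0<k\le k_N$,
\[
\|\cR-\cR_N\|\le C_Nk^{N+1}\|\cR\|^2 .
\]
In particular, the relative error is $O(k^{N-2n})$ and the absolute error is $O(k^{N-4n-1})$.
\end{enumerate}
\end{thm}

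\begin{proof}
We begin with a Schur complement reduction; see \cite{SZ} for the general method. Put $v=QX$. The projections of \eqref{LS} onto $\cE^\perp$ and $\cE$ are equivalent to
\[
X-v=\cS(f-\cV X),\qquad\Theta_0v=Q(f-\cV X).
\]
For small $k$, the first equation says that $X=(Id+\cS\cV)^{-1}(v+\cS f)$. Then
\[
f-\cV X=(Id+\cV\cS)^{-1}f-\cV(Id+\cS\cV)^{-1}v,
\]
and the second equation becomes $\Theta v=Q(Id+\cV\cS)^{-1}f$. Unique solvability and \eqref{exact} thus follow once $\Theta$ is shown to be invertible. If $Q=0$, the proof is complete.

(i) Given $v\in\cE$, put $X=(Id+\cS\cV)^{-1}v$ and $Y=\cV X$. Then $v=X+\cS Y$, and so
\begin{equation}\label{energy}
\ip{\Theta v}{v}=\ip{\Theta_0v}{v}+\ip{\cV X}{X}+\ip{Y}{\cS Y}.
\end{equation}
For real $\tau$, the imaginary part of $\chi/(1+\chi\tau)$ is $\im\chi/|1+\chi\tau|^2$. Passivity and the spectral theorem therefore give $\im\cS\ge0$, that is, $\im\ip{Y}{\cS Y}\le0$. Also $\im\cV=\im\cA(k)$. By Lemma \ref{lem-optical},
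\[
-\im\ip{\Theta v}{v}\ge\eta\|v\|^2+\frac{k^3}{16\pi^2}\|F_kX\|^2_{L^2(\Sp)}.
\]
We have $\|X-v\|\le C_1k\|v\|$ uniformly in $\eps$ and $\mu$. By Proposition \ref{prop-rad}, the right-hand side is at least $(\eta+ck^{2n+1})\|v\|^2$. Hence $\Theta$ is invertible, with the stated bound.

Since $Q\cS=\cS Q=0$, formula \eqref{exact} gives $Q\cR Q=\Theta^{-1}Q$, so $\|\Theta^{-1}\|\le\|\cR\|$. It also gives $\|\cR\|\le C(1+\|\Theta^{-1}\|)$. As $\Theta$ is uniformly bounded, \eqref{bound} follows.

(ii) and (iii). The three functions to be expanded are holomorphic and uniformly bounded in a fixed disc $|k|<k_1$. Their Taylor remainders are thus $O(k^{N+1})$, uniformly in $\eps$ and $\mu$. By (i),
\[
\|\Theta^{-1}\|\,\|\Theta-\Theta_N\|\le C_Nk^{N-2n}\le\tfrac12
\]
for small $k$. Hence $\Theta_N$ is invertible and $\|\Theta^{-1}-\Theta_N^{-1}\|\le C_Nk^{N+1}\|\Theta^{-1}\|^2$. Substitution in \eqref{exact} proves (iii). Finally, \eqref{exact} gives $\cR=\Theta^{-1}Q+O(k\|\Theta^{-1}\|+1)$, and the choice $N=2n+1$ proves (ii).
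\end{proof}

\begin{rmk}\label{rmk-optimal}
The exclusion of critical values is necessary. If $\eps$ or $\mu$ is critical, then $Id+\Lambda\cA_0$ is not Fredholm. Neither is its compact perturbation $Id+\Lambda\cA(k)$.
\end{rmk}

\begin{rmk}
The boundary operator of \cite{ARYZ} degenerates on both $\sigma(\cK)$ and $-\sigma(\cK)$. In terms of the material, it degenerates at the plasmonic eigenvalues and at their reciprocals. The case $Q=0$ shows that a reciprocal which is itself regular produces no resonance of the field, at any order in $\delta$. For $\mu=1$ this is implicit in \cite{AM,AMV}.
\end{rmk}

\section{Shift and broadening of the plasmonic resonances}\label{sec-lines}

We now vary a single detuning parameter $z$, in one of two situations.
\begin{itemize}
\item[(S)] \emph{Single resonance:} $\eps_0$ is a plasmonic eigenvalue, $\mu=\mu_0$ is real and regular, and $z=s-s_0$.
\item[(D)] \emph{Double resonance:} $\eps_0$ and $\mu_0$ are plasmonic eigenvalues, possibly equal, and $z=s-s_0=t-t_0$.
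\end{itemize}
In both cases passivity means $\im z\ge0$. The poles of $\cR$ in $z$ play the part of the perturbed eigenvalues in \cite{ARYZ}.

If $\mu$ is passive and regular, we can eliminate $M$. For small $k$, put
\[
\cS_\mu(k)=(\mu-1)\big(Id+(\mu-1)\cT(k)\big)^{-1},\qquad\cT_\mu(k)=\cT(k)-k^2\cC(k)\cS_\mu(k)\cC(k).
\]
The second row of \eqref{LS} reads $M=\cS_\mu(H^i-ik\cC P)$. Substituting this in the first row, we obtain
\begin{equation}\label{elim}
\cR=\begin{pmatrix}Id\\-ik\cS_\mu\cC\end{pmatrix}(\cT_\mu-s)^{-1}\begin{pmatrix}Id&ik\cC\cS_\mu\end{pmatrix}+\begin{pmatrix}0&0\\0&\cS_\mu\end{pmatrix}.
\end{equation}
For any $P$, let $M=-ik\cS_\mu\cC P$, $X=(P,M)$ and $w=ik\cC P+\cT M$. Then $\cA X=(\cT_\mu P,w)$ and $M=-(\mu-1)w$. For real $k$, Lemma \ref{lem-optical} gives
\begin{equation}\label{opticalmu}
\im\ip{\cT_\mu P}{P}=-\frac{k^3}{16\pi^2}\|F_kX\|^2_{L^2(\Sp)}-\im\mu\,\|w\|^2 .
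\end{equation}

\subsection{Analytic families of dissipative matrices}

Let $\cH(k)$ be a family of bounded operators, holomorphic near $k=0$. Let $\mathcal P(k)$ be a holomorphic family of finite-rank Riesz projections of $\cH(k)$, and suppose that $\mathcal P(0)$ is orthogonal. Denote by $Y(k)$ the restriction of $\mathcal P(k)$ to the range of $\mathcal P(0)$, and set
\begin{equation}\label{frame}
U(k)=Y(k)\big(Y(\bar k)^*Y(k)\big)^{-1/2},\qquad A(k)=U(\bar k)^*\cH(k)U(k).
\end{equation}
Both families are holomorphic, $U(0)$ is the inclusion, and $\cH U=UA$. For real $k$, the map $U(k)$ is an isometry onto the range of $\mathcal P(k)$. Bounds on $\im\cH(k)$ therefore pass to $\im A(k)$.

The next lemma runs Kato's reduction process \cite[Chapter II]{Kato} in these frames. A scalar analogue is the description of the zeros of stable polynomials in \cite{Knese}.

\begin{lem}\label{lem-blocks}
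Let $A(k)$ be a holomorphic family on a finite-dimensional Hilbert space. Assume that $\im A(k)\le-ck^p$ for small $k>0$, where $c>0$ and $p\ge0$ is an integer. Then there are a fixed orthogonal decomposition of the space and a holomorphic family $G(k)$, with $G(0)=Id$, such that
\[
G(k)^{-1}A(k)G(k)=\bigoplus_b\big(q_b(k)Id+k^{p_b}L_b(k)\big).
\]
Here $0\le p_b\le p$ are integers, $q_b$ is a real polynomial of degree less than $p_b$ (zero if $p_b=0$), $L_b$ is holomorphic, and the spectrum of $L_b(0)$ lies in the open lower half-plane.
\end{lem}

\begin{proof}
We use induction on $p$. If $p=0$, take a single block with $L=A$.

Let $p\ge1$, so that $\im A(0)\le0$. Suppose that $A(0)v=\lambda v$ with $\lambda$ real. Then $\ip{\im A(0)v}{v}=0$, hence $\im A(0)v=0$ and $A(0)^*v=\lambda v$. So the eigenspaces of the real eigenvalues reduce $A(0)$ and are mutually orthogonal. On the orthogonal complement of their sum, the spectrum of $A(0)$ lies in the open lower half-plane. All the corresponding Riesz projections of $A(0)$ are orthogonal.

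Apply \eqref{frame} to each of them. Together, the frames form a similarity that equals $Id$ at $k=0$ and splits $A$ into blocks, each satisfying the hypothesis. The block with non-real spectrum already has the required form, with $p_b=0$. Every other block equals $\lambda Id+k\widetilde A(k)$, with $\lambda$ real and $\im\widetilde A(k)\le-ck^{p-1}$. The induction hypothesis applies to $\widetilde A$.
\end{proof}

\subsection{Line shapes}

\begin{thm}\label{thm-lines}
Assume {\rm(S)} or {\rm(D)}. There is an orthogonal decomposition $\cE=\bigoplus_b\cE_b$, with projections $Q_b$, and for each $b$ there are
\begin{itemize}
\item an integer $m_b$ with $1\le m_b\le n$,
\item a real polynomial $q_b$ of degree at most $2m_b$ with $q_b(0)=0$,
\item an operator $L_b$ on $\cE_b$ with spectrum in the open lower half-plane,
\end{itemize}
such that, uniformly for small $k>0$ and $z$ in a fixed half-disc $|z|\le\rho$, $\im z\ge0$,
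\begin{gather}
\cR=\sum_b\big(Id+O(k)\big)\big(q_b(k)+k^{2m_b+1}L_b-z\big)^{-1}Q_b\big(Id+O(k)\big)+O(1),\label{lorentz}\\
\|\cR\|\asymp\max_b\frac1{|z-q_b(k)|+k^{2m_b+1}} .\label{twosided}
\end{gather}
The poles of $\cR$ in the full disc $|z|\le\rho$ are of the form
\begin{equation}\label{poles}
z=q_b(k)+k^{2m_b+1}\big(\zeta+O(k^{1/\dim\cE_b})\big),\qquad\zeta\in\sigma(L_b),
\end{equation}
and every pair $(b,\zeta)$ occurs.
\end{thm}

\begin{proof}
In case (D), let $\cH(k)=\cA(k)-\diag(s_0,t_0)$, so that $\cR=(\cH-z)^{-1}$. In case (S), let $\cH(k)=\cT_\mu(k)-s_0$ and identify $\cE$ with $\ker(\cT_0-s_0)$. In both cases $\cH(0)$ is self-adjoint, and $0$ is an isolated eigenvalue with eigenspace $\cE$. Construction \eqref{frame} gives a family $A(k)$ on $\cE$ with $A(0)=0$. For small $\rho$,
\begin{equation}\label{riesz}
(\cH-z)^{-1}=U(A-z)^{-1}U^*\mathcal P+O(1),\qquad U^*\mathcal P=Q+O(k),
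\end{equation}
with a remainder holomorphic in $|z|\le\rho$.

By Lemma \ref{lem-optical} or \eqref{opticalmu}, for real $k$ and $v\in\cE$,
\[
\im\ip{A(k)v}{v}=-\frac{k^3}{16\pi^2}\|F_kX\|^2_{L^2(\Sp)},\qquad\|X-v\|\le C|k|\|v\|.
\]
With Proposition \ref{prop-rad}, this gives
\begin{equation}\label{signs}
-Ck^3\le\im A(k)\le-ck^{2n+1}\quad(k>0),\qquad\im A(k)\ge0\quad(k<0).
\end{equation}
Apply Lemma \ref{lem-blocks} with $p=2n+1$ and put $L_b=L_b(0)$. The eigenvalues of $A(k)$ are $q_b(k)+k^{p_b}(\zeta+O(|k|^{1/\dim\cE_b}))$ with $\zeta\in\sigma(L_b)$. Their imaginary parts obey the bounds \eqref{signs}, and $\im\zeta<0$. The first bound forces $p_b\ge3$, and the last forces $p_b$ to be odd. Write $p_b=2m_b+1$. Since $A(0)=0$, we have $q_b(0)=0$. In case (S), the first diagonal entry of \eqref{elim} is $(\cH-z)^{-1}$, so $\cR$ has the same poles as $(\cH-z)^{-1}$. This proves \eqref{poles}.

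For $\im w\ge0$ we have $\|(L_b-w)^{-1}\|\asymp(1+|w|)^{-1}$. Consequently $(L_b(k)-w)^{-1}=(Id+O(k))(L_b-w)^{-1}$, uniformly in such $w$. Take $w=k^{-p_b}(z-q_b(k))$, which lies in the closed upper half-plane because $q_b$ is real. Then \eqref{riesz}, combined with \eqref{elim} in case (S), gives \eqref{lorentz}.

Without the factors $Id+O(k)$, the sum in \eqref{lorentz} is an orthogonal direct sum, whose norm is comparable to the right-hand side of \eqref{twosided}. This quantity is large when $\rho$ and $k$ are small. Both errors can therefore be absorbed, and \eqref{twosided} follows.
\end{proof}

We next compute the first coefficients. For a simple mode and $\mu=1$, part (i) below recovers the known corrections \cite{MFZ,FMR,AMV}.

\begin{prop}\label{prop-shift}
\begin{enumerate}
\item[(i)] In case {\rm(S)}, $A(k)=-k^2\mathsf B+k^3Q_e\cT_3Q_e+O(k^4)$, where $\mathsf B$ is self-adjoint and
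\[
\ip{\mathsf Be}{e}=\|\nabla\times\cN_0e\|^2_{L^2(\R^3)}+\ip{\cS_\mu(0)\cC_0e}{\cC_0e}.
\]
Thus $q_b(k)=-\beta_bk^2+O(k^3)$ with $\beta_b\in\sigma(\mathsf B)$. If $\mu>0$, then every $\beta_b$ is positive.
\item[(ii)] In case {\rm(D)}, the nonzero values of $q_b'(0)$ are the nonzero singular values of $Q_m\cC_0Q_e$ and their negatives.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $\cH(k)-\cH(0)$ and $U(k)-U(0)$ are $O(k^2)$, and $\cH(0)U(0)=0$. Hence $A(k)=Q_e(\cT_\mu(k)-\cT_0)Q_e+O(k^4)$, and Lemma \ref{lem-exp} gives the expansion.

For positivity, put $g=\nabla\times\cN_0e$, $M=\cS_\mu(0)\cC_0e$ and $h=g-\Pi M$ on $\R^3$. Then $M=(\mu-1)1_Bh$, and both $g$ and $h+M$ are orthogonal to gradients. It follows that
\[
\int_{\R^3\setminus B}|h|^2+\mu\int_B|h|^2=\int_{\R^3}(h+M)\cdot\bar h=\int_{\R^3}(h+M)\cdot\bar g=\ip{\mathsf Be}{e}.
\]
If $\mu>0$ and this quantity vanishes, then $h=0$, so $M=0$ and $g=0$. The zero extension of $e$ is then a gradient, which gives $\cT_0e=e$. Since $s_0\ne1$, we get $e=0$.

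(ii) The numbers $q_b'(0)$ are the eigenvalues of
$A'(0)=\left(\begin{smallmatrix}0&-iQ_e\cC_0Q_m\\ iQ_m\cC_0Q_e&0\end{smallmatrix}\right)$, and $\cC_0$ is self-adjoint.
\end{proof}

For the lossless Drude law $\eps=1-\omega_p^2/\omega^2$ we have $s=\omega^2/\omega_p^2$. When $\mu>0$, every branch is therefore shifted to the red.

\subsection{The scattering cross-section}

For $\theta\in\Sp$ and $p\perp\theta$, let $f_{\theta,p}=e^{ik\theta\cdot x}(p,\theta\times p)$. Let $\sigma_{\rm av}$ be the scattering cross-section of $D$, averaged over $\theta$ and over two orthonormal polarizations. The next result shows that plane waves excite every plasmonic eigenvalue strongly, even one whose modes have no dipole moment. For spheres this is the anomalous scattering of \cite{TL}.

\begin{cor}
If $\eps_0$ and $\mu_0$ are passive and regular, then $\sigma_{\rm av}\le Ck_m^4\delta^6$ for all nearby passive materials and small $k$. In cases {\rm(S)} and {\rm(D)}, for each small $k$ there is a real $z\in[-\rho,\rho]$ at which $\sigma_{\rm av}\ge\pi/(2k_m^2)$.
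\end{cor}

\begin{proof}
Put $\cF=k^{3/2}F_k/(4\pi)$, so that $\cA^*-\cA=2i\cF^*\cF$. For tangential $g$ we have $F_k^*g=\int_{\Sp}f_{\theta,g(\theta)}\,d\theta$. By \eqref{far},
\[
\sigma_{\rm av}=\frac{\delta^2k^4}{16\pi^2}\,\frac1{8\pi}\|F_k\cR F_k^*\|^2_{\rm HS}=\frac{2\pi}{k_m^2}\|\cF\cR\cF^*\|_{\rm HS}^2,
\]
where HS denotes the Hilbert--Schmidt norm. The first claim follows from $\|\cR\|\le C$ and $\|F_k\|_{\rm HS}\le C$.

For the second, let $z_*$ be one of the poles \eqref{poles}, so that $\im z_*<0$. At $z_*$ there is $X\ne0$ with $(Id+\Lambda\cA)X=0$. Then $(Id+\Lambda\cA^*)X=2i\Lambda\cF^*\cF X$, which means that $X=2i\cR(\bar z_*)^*\cF^*\cF X$. Hence $\cF X\neq0$ and $\|\cF\cR(\bar z_*)\cF^*\|\ge\frac12$.

The function $\cF\cR(z)\cF^*$ is holomorphic on the closed upper half-disc. By \eqref{twosided}, it is $O(k^3)$ on the arc $|z|=\rho$. By the maximum principle, its norm is at least $\frac12$ at some real $z$.
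\end{proof}

\section{Explicit computations for balls and ellipsoids}\label{sec-examples}

\subsection{Optimality of the exponent}

Let $B$ be the unit ball, $\mu=1$ and $s_0=n/(2n+1)$. The eigenspace consists of the gradients of homogeneous harmonic polynomials of degree $n$, so the depth is $n$. Rotations act irreducibly on this space, so $\Theta$ is a scalar.

The vector $X=(Id+\cS\cV)^{-1}v$ in \eqref{energy} belongs to a representation of $SO(3)$ of degree $n$. Polynomial vector fields of degree at most $n-2$ contain only representations of degree at most $n-1$. Thus $X$ is orthogonal to them, and $F_kX=O(k^{n-1}\|v\|)$. For real $s$, identity \eqref{energy} gives $|\im\Theta|\le Ck^{2n+1}$. The real part of $\Theta$ is $s_0-s+O(k)$, and by continuity it vanishes at some real $s$. There $\|\cR\|\ge ck^{-2n-1}$. So the exponent in \eqref{bound} is optimal for every $n$.

\subsection{Splitting of first order}

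\begin{prop}
There are ellipsoids with a double resonance for which $q_b'(0)\ne0$ for some $b$. This occurs both with $\eps_0\ne\mu_0$ and with $\eps_0=\mu_0$.
\end{prop}

\begin{proof}
Let $B$ have semi-axes $r_1,r_2,r_3$ along the coordinate axes, with $r_2\ne r_3$. In $B$, the Newton potential is \cite[Chapter VII]{Kellogg}
\[
\cN_01=\text{const}-\frac12\sum_ja_jx_j^2,\qquad a_j=\int_0^\infty\frac{d\gamma(\tau)}{r_j^2+\tau},\qquad d\gamma=\frac{r_1r_2r_3\,d\tau}{2\prod_j(r_j^2+\tau)^{1/2}} .
\]
Hence $e=(1,0,0)$ satisfies $\cT_0e=a_1e$ and $\cC_0e=(0,-a_3x_3,a_2x_2)$.

Let $e'=\nabla(x_2x_3)$. The field $w_1=(0,r_2^2x_3,-r_3^2x_2)$ is divergence-free and tangent to $\p B$, so $\cT_0w_1=0$. For $w_2=(0,x_3,-x_2)$, rotation invariance of $\Phi_0$ gives
\[
\nabla\cdot\cN_0w_2=(x_3\p_2-x_2\p_3)\cN_01=(a_3-a_2)x_2x_3 .
\]
Since $(r_2^2-r_3^2)e'=2w_1-(r_2^2+r_3^2)w_2$, we obtain $\cT_0e'=a'e'$, where
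\[
a'=(r_2^2+r_3^2)\int_0^\infty\frac{d\gamma(\tau)}{(r_2^2+\tau)(r_3^2+\tau)} .
\]
The two modes are coupled:
\[
\ip{\cC_0e}{e'}=\frac{|B|}5\,(a_2r_2^2-a_3r_3^2)\ne0,
\]
because $r^2/(r^2+\tau)$ is strictly increasing in $r$. Proposition \ref{prop-shift}(ii) now applies with $(s_0,t_0)=(a_1,a')$, provided that neither number is $\frac12$.

Near the ball, $(a_1,a')$ is close to $(\frac13,\frac25)$. This gives an example with $\eps_0\ne\mu_0$. If $r_2=r_3=1$, the integral for $a'$ becomes
\[
\int_0^\infty\frac{r_1\,d\tau}{(1+\tau)^3(r_1^2+\tau)^{1/2}}<\frac12 ,
\]
while $a_1\to1$ as $r_1\to0$. So on some interval $r_*\le r_1\le1$, the difference $a_1-a'$ changes sign and $a'<\frac12$ throughout. Both properties persist when $r_3\ne1$ is close to $1$. At a zero of $a_1-a'$ we have $\eps_0=\mu_0$.
\end{proof}

In particular, the assumption $\eps\ne\mu$ does not by itself make the first-order shift vanish.

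\section{The quasi-static limit at critical permittivities}\label{sec-critical}

For a smooth particle, the plasmonic eigenvalues accumulate at $\eps=-1$. For a polyhedron, critical values can fill intervals \cite{LP}. The remainder in the quasi-static formula of \cite[Theorem 4.1]{ARYZ} is inversely proportional to the distance to the spectrum, so it gives no information on these sets as the loss tends to zero. In view of Remark \ref{rmk-optimal}, we test the solution operator on smooth fields and estimate the error in measure.

Fix a passive regular $\mu$ and a compact interval $I\subset(0,1)$. Let $s=x+i\eta$ with $x\in I$ and $0<\eta\le\frac12$. Let $\iota$ be the embedding of $H^2(B)$ into $L^2(B)$, for any number of components. It is Hilbert--Schmidt, since $H^2(B)$ embeds into $C(\overline B)$. Put
\[
\cR^{\rm st}=\diag\big((\cT_0-s)^{-1},\cS_\mu(0)\big),\qquad\mathrm{Err}(x)=\|\iota^*(\cR-\cR^{\rm st})\iota\| .
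\]
For $\varphi\ge0$ on $I$, let $[\varphi]=\sup_{\tau>0}\tau\,|\{x\in I:\varphi(x)>\tau\}|$. This quantity is a quasi-norm. We use the following weak-type estimate \cite[Lemma 3.1]{AENSS}.

\begin{lem}\label{lem-weak}
Let $A$ be a bounded operator on a separable Hilbert space, with $\im A\ge\eta$ or $\im A\le-\eta$ for some $\eta>0$. If $K_1$ and $K_2$ are Hilbert--Schmidt, then
\[
\big[\,\|K_1(A-x)^{-1}K_2\|_{\rm HS}\big]\le C\|K_1\|_{\rm HS}\|K_2\|_{\rm HS},
\]
with an absolute constant $C$.
\end{lem}

Let $J:L^2(B)^3\to H^{-1}(\R^3)^3$ be extension by zero. This operator is not Hilbert--Schmidt, but its restriction to $W$ misses that property by at most a logarithm.

\begin{lem}\label{lem-singular}
The $j$-th singular value of $J|_W$ is at most $Cj^{-1/2}$.
\end{lem}

\begin{proof}
Let $h\le1$ be a power of $2$. For a dyadic cube $K$, let $\widehat K$ be the concentric ball of radius $4\operatorname{diam}K$. Select the maximal dyadic cubes of side at least $h$ with $\widehat K\subset B$. Add the dyadic cubes of side $h$ that meet $B$ and are not already covered. The selected cubes cover $B$ and have disjoint interiors. Each one of side $2^ih$ lies within $C2^ih$ of $\p B$. Since $\p B$ is Lipschitz, there are at most $C(2^ih)^{-2}$ of that size.

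Let $f\in W$. On each selected cube $K$ of side $2^ih$, let $f_h$ be the $L^2(K)$ projection of $f$ onto polynomials of degree at most $i$. The map $f\mapsto f_h$ has rank at most
\[
C\sum_{i\ge0}(i+1)^34^{-i}h^{-2}\le Ch^{-2}.
\]
We claim that $\|f-f_h\|_{L^2(K)}\le8^{-i}\|f\|_{L^2(\widehat K)}$. This is trivial for $i=0$. For $i\ge1$, the components of $f$ are harmonic in $\widehat K$. Their homogeneous Taylor terms are orthogonal on concentric balls, and $K$ lies in the ball with one eighth of the radius. Truncating at degree $i$ proves the claim.

Since $f-f_h$ has mean zero on each $K$, Poincar\'e's inequality gives, for $\phi\in H^1(\R^3)^3$,
\[
\Big|\int(f-f_h)\cdot\phi\Big|\le Ch\sum_{i\ge0}4^{-i}\sum_{K\text{ of side }2^ih}\|f\|_{L^2(\widehat K)}\|\nabla\phi\|_{L^2(K)}\le Ch\|f\|\,\|\nabla\phi\|_{L^2(\R^3)} .
\]
The last step uses the bounded overlap of the balls $\widehat K$ of a given size. So $J|_W$ is within $Ch$ of an operator of rank at most $Ch^{-2}$.
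\end{proof}

\begin{thm}\label{thm-critical}
There are $k_0,C>0$, depending only on $B$, $\mu$ and $I$, such that for $0<k\le k_0$, $0<\eta\le\frac12$ and $\tau>0$,
\begin{equation}\label{measure}
\big|\{x\in I:\mathrm{Err}(x)>\tau\}\big|\le Ck\Big(\frac1\tau+\sqrt{\frac\ell\tau}\Big),\qquad\ell=\log\frac1\eta .
\end{equation}
If $B$ is $C^{1,\alpha}$, then \eqref{measure} also holds with $\ell=\log(1/k)$, uniformly for $0\le\eta\le\frac12$.
\end{thm}

\begin{proof}
Let $R=(\cT_\mu(k)-s)^{-1}$ and $R_0=(\cT_0-s)^{-1}$. By \eqref{opticalmu}, $\im\cT_\mu(k)\le0$. So both resolvents have norm at most $1/\eta$, and Lemma \ref{lem-weak} applies to them and to their adjoints.

Apart from $R$ itself, each term of \eqref{elim} that contains $R$ carries a factor $k$, and its outer factors do not depend on $s$. Also $\cS_\mu(k)-\cS_\mu(0)=O(k^2)$. By Lemma \ref{lem-weak},
\[
\mathrm{Err}\le e_1+e_2,\qquad e_1=\|\iota^*(R-R_0)\iota\|,\qquad[e_2]\le Ck .
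\]
It remains to estimate $e_1$.

Put $V=\cT_\mu(k)-\cT_0$. By \eqref{smoothing},
\begin{equation}\label{Vform}
|\ip{Vf}{g}|\le Ck^2\|Jf\|\,\|Jg\| .
\end{equation}
The identity $R-R_0=-R_0VR$ then gives
\[
e_1\le Ck^2\varphi\varphi_0,\qquad\varphi=\|JR\iota\|,\quad\varphi_0=\|JR_0^*\iota\| .
\]
Let $Q_W$ be the orthogonal projection onto $W$. By Lemma \ref{lem-static}, $R_0(Id-Q_W)$ is uniformly bounded for $x\in I$. Since $(Id-Q_W)Rf=R_0(Id-Q_W)(f-VRf)$, we get
\[
\|(Id-Q_W)Rf\|\le C\|f\|+Ck^2\|JRf\| .
\]
For small $k$ it follows that $\varphi\le C+2\|JQ_WR\iota\|$.

For $N\ge2$, let $J_N$ consist of the first $N$ terms of the singular value decomposition of $JQ_W$. By Lemma \ref{lem-singular}, $\|J_N\|_{\rm HS}\le C\sqrt{\log N}$ and $\|JQ_W-J_N\|\le CN^{-1/2}$. Lemma \ref{lem-weak} now yields
\begin{equation}\label{split}
\varphi\le\psi+CN^{-1/2}\|R\|,\qquad[\psi]\le C\sqrt{\log N}.
\end{equation}
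The same holds for $\varphi_0$, with $R_0$ in place of $R$. Taking $N=\lceil\eta^{-2}\rceil$, we obtain $[\varphi]+[\varphi_0]\le C\sqrt\ell$. If $e_1>\tau/2$, then $\varphi$ or $\varphi_0$ exceeds $c\sqrt\tau/k$. This proves \eqref{measure}.

Now let $B$ be $C^{1,\alpha}$. The kernel of $\cK$ is weakly singular, so some power $(\cK)^m$ is Hilbert--Schmidt on $L^2(\p B)$. The nonzero eigenvalues $\lambda_j$ of the symmetrizable operator $\cK$ are the same on $L^2(\p B)$ and $H^{-1/2}(\p B)$, with the same multiplicities \cite{Lax}. By Weyl's inequality, $\sum_j|\lambda_j|^{2m}<\infty$. Put $g(z)=z(z-1)(z-\frac12)$. By Lemma \ref{lem-static}, $g(\cT_0)$ belongs to the Schatten class $\mathfrak S_{2m}$.

The operator $J^*J$ is convolution with $\Phi_i$ on $B$, which is Hilbert--Schmidt. Hence $J\in\mathfrak S_4$, and \eqref{Vform} gives $\|V\|_{\rm HS}\le Ck^2$. So $g(\cT_\mu)$ is uniformly bounded in $\mathfrak S_{2m}$, and $K=g(\cT_\mu)^m$ satisfies $\|K\|_{\rm HS}\le C$. The quotient $(g(z)^{2m}-g(s)^{2m})/(z-s)$ is a polynomial in $z$ and $s$. Therefore
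\[
g(s)^{2m}R=KRK+O(1).
\]
By Lemma \ref{lem-weak}, we have $|x-\frac12|\ge k^2$ and $\|KRK\|\le k^{-2}$ outside a set of measure $Ck^2$. The same argument applies to $R_0$. Thus
\[
\|R\|+\|R_0\|\le Ck^{-4m-2}\quad\text{outside a set $\Omega$ with }|\Omega|\le Ck^2 .
\]
Using \eqref{split} on $I\setminus\Omega$ with $N=\lceil k^{-8m-4}\rceil$, we find
\[
|\{e_1>\tau/2\}|\le Ck\sqrt{\log(1/k)/\tau}+Ck^2 .
\]
If $\tau\le k^{-2}$, the last term is at most $Ck/\sqrt\tau$. If $\tau>k^{-2}$, we use instead the bound $[e_1]\le C$ from Lemma \ref{lem-weak}, which gives a measure of at most $C/\tau\le Ck/\sqrt\tau$.

This proves the claim uniformly for $\eta>0$. By the analytic Fredholm theorem, the spectra of $\cT_0$ and $\cT_\mu(k)$ are countable. So $\mathrm{Err}(x)$ is defined and continuous at $\eta=0$ for almost every $x$, and Fatou's lemma gives the case $\eta=0$.
\end{proof}

\begin{rmk}
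By \eqref{far}, the normalized scattering amplitudes are the numbers $\ip{\cR f_{\theta,p}}{f_{\theta',p'}}$ with $|p|=|p'|=1$. The usual dipole formula is obtained by replacing $\cR$ with $\cR^{\rm st}$ and the plane waves with their values at $k=0$. Uniformly in directions and polarizations, its error is at most $C\,\mathrm{Err}+Ck\|\iota^*\cR^{\rm st}\iota\|$. By Lemma \ref{lem-weak}, this error also satisfies \eqref{measure}. The dipole formula is thus valid in measure as $k\to0$ for every Lipschitz particle, provided that $k^2\log(1/\eta)\to0$. For $C^{1,\alpha}$ particles no loss is needed.
\end{rmk}

\begin{rmk}
The factor $k$ in \eqref{measure} cannot be improved. Take the unit ball, $\mu=1$, $\eta=0$, and a normalized constant field $e$. By \eqref{Theta} and \eqref{T23},
\[
\ip{Re}{e}=\Theta^{-1}=\big(\tfrac13-x-\beta k^2+O(k^3)\big)^{-1}
\]
near $x=\frac13$, with $\beta>0$. Hence $\mathrm{Err}(x)\ge ck^2|x-\frac13|^{-2}$ for $Ck^2\le|x-\frac13|\le\rho$. For fixed $\tau$ and small $k$, this exceeds $\tau$ on a set of measure at least $ck/\sqrt\tau$. We do not know whether the logarithm is necessary. Theorem \ref{thm-critical} does not cover $\eps=0$, or a critical $\eps$ combined with a non-regular $\mu$.
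\end{rmk}

\end{document}
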